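\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{predl}{Proposition}[section]
\newtheorem{rem}{Remark}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\vf}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\bfe}{{\bf e}}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mC}{\mathbb C}
\newcommand{\mR}{\mathcal R}
\newcommand{\mF}{\mathcal F}
\newcommand{\Proof}{\noindent\underline{\emph{Proof:}}\ }
\newcommand{\QED}{\ $\blacksquare$\medskip}

\begin{document}

\begin{center}
{\LARGE Baxter-Belavin $R$-matrices for root systems\\[2mm]
and classification of multidimensional\\[3mm]
Lax pairs for Painlev\'e VI}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
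\end{center}

\begin{abstract}
The $R$-matrix valued Lax pair of Levin, Olshanetsky and Zotov gives the
Painlev\'e VI equation with four free constants only for odd $N$. We obtain four
constants for every $N$. This is the rank one case of a construction that works
for the non-autonomous elliptic Calogero-Moser system of any crystallographic
root system, including the exceptional ones, with no constraints on $N$ or on
the couplings. The input is a representation of a Heisenberg group attached to
the coroot lattice. Conversely, for an irreducible root system and nonzero
couplings, every Lax pair of this form with simple poles on the elliptic curve
comes from such representations. For an irreducible representation and generic
data, the monodromy is irreducible and determines the solution up to the
symmetries of the equation.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and summary}

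Levin, Olshanetsky and Zotov \cite{LOZ15} wrote the Painlev\'e VI equation as the
monodromy preserving condition for a Lax pair whose entries are
$\mZ_N\times\mZ_N$ elliptic $R$-matrices. Their pair carries the four constants
of the equation only if $N$ is odd. In this paper we remove this restriction,
extend the construction to all root systems, and prove a converse.

We first recall the scalar functions and the $R$-matrix. Then we state the
results and compare them with earlier work.

Let $\bfe(y)=\exp(2\pi\imath y)$ and $\Sigma_\tau=\mC/(\mZ+\tau\mZ)$. In the
argument of an analytic function, a pair $\ga=(\ga_1,\ga_2)$ stands for
$\ga_1+\ga_2\tau$. With $\vartheta$ the odd theta-function, put
\begin{equation}
\phi(y,z)=\frac{\vartheta'(0)\vartheta(y+z)}{\vartheta(y)\vartheta(z)}\,,\qquad
E_1(z)=\frac{\vartheta'(z)}{\vartheta(z)}\,.
\end{equation}
We use the following properties of the Kronecker function $\phi$
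(see \cite{We,LOZ15}).
\begin{itemize}
\item {\em Symmetry and parity:} $\phi(y,z)=\phi(z,y)=-\phi(-y,-z)$.
\item {\em Poles:} the poles in $y$ lie in $\mZ+\tau\mZ$, and
$\phi(y,z)=y^{-1}+E_1(z)+O(y)$.
\item {\em Quasi-periodicity:} $\phi(y+\ga,z)=\bfe(-\ga_2z)\phi(y,z)$ for
$\ga\in\mZ^2$.
\item {\em Heat equation:} $2\pi\imath\,\p_\tau\phi=\p_y\p_z\phi$.
\end{itemize}
For $\om\in(\mC/\mZ)^2$, independent of $\tau$, define
\begin{equation}
\vf_\om(y,z)=\bfe(\om_2y)\,\phi(y,z+\om)\,,\qquad
\chi_\om(\ga)=\bfe(\om_2\ga_1-\om_1\ga_2)\,.
\end{equation}
An {\em exponential sum} is a finite combination $A$ of the characters
$\chi_\om$ of $\mZ^2$ with constant matrix coefficients. These coefficients are
determined by $A$, and we set
\begin{equation}\label{Phi}
\Phi[A](y,z)=\sum_\om C_\om\,\vf_\om(y,z)\qquad\hbox{for}\qquad
A(\ga)=\sum_\om C_\om\,\chi_\om(\ga)\,.
\end{equation}

{\bf Quantum $R$-matrices.} Let $Q,\Lambda$ act on functions on $\mZ_N$ by
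$(Qf)(k)=\bfe(k/N)f(k)$ and $(\Lambda f)(k)=f(k+1)$. Put
$T_\ga=\bfe(\frac{\ga_1\ga_2}{2N})Q^{\ga_1}\Lambda^{\ga_2}$. The Baxter-Belavin
$R$-matrix \cite{Baxter,Belavin}, normalized as in \cite{LOZ15}, and the
permutation operator are
\begin{equation}\label{BB}
R^\hbar_{12}(y)=\sum_{\de\in\mZ_N^2}\vf_{\de/N}(y,\hbar)\,T_\de\otimes T_{-\de}\,,
\qquad P_{12}=\frac1N\sum_{\de\in\mZ_N^2}T_\de\otimes T_{-\de}\,.
\end{equation}
The subscript $21$ means conjugation by $P_{12}$.

{\bf Painlev\'e VI.} Let $\Omega_0,\dots,\Omega_3$ be the half-periods
$0,\frac12,\frac{1+\tau}2,\frac\tau2$. The elliptic form of the equation
\cite{Manin} reads
\begin{equation}\label{P6}
\frac{d^2u}{d\tau^2}=-\sum_{a=0}^3\nu_a^2\,\wp'(u+\Omega_a)\,.
\end{equation}
In \cite{LOZ15} the half-periods shift the argument $u$ of the $R$-matrix. We
let them shift the Planck constant. Put $\varepsilon_{ab}=1$ if $a=0$, $b=0$ or
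$a=b$, and $\varepsilon_{ab}=-1$ otherwise. Define
\begin{equation}\label{Rnew}
\mR^\hbar_{12}(u)=\frac{\sqrt{-2}}{N}\sum_{a=0}^3\hat\nu_a\,
\bfe(2u\,\p_\tau\Omega_a)\,R_{12}^{\hbar+\Omega_a}(2u)\,,\qquad
\hat\nu_a=\frac12\sum_{b=0}^3\varepsilon_{ab}\nu_b\,,
\end{equation}
and, with $\mF^\hbar_{12}(u)=\p_u\mR^\hbar_{12}(u)$ and $\dot u=du/d\tau$,
\begin{equation}\label{LMP6}
L(\hbar)=\begin{pmatrix}\dot u&\mR^\hbar_{12}(u)\\ \mR^\hbar_{21}(-u)&-\dot u\end{pmatrix},
\qquad
M(\hbar)=\frac12\begin{pmatrix}0&\mF^\hbar_{12}(u)\\ \mF^\hbar_{21}(-u)&0\end{pmatrix}.
\end{equation}
These matrices have size $2N^2\times2N^2$. For {\em every} $N$ and all $\nu_a$,
equation (\ref{P6}) is equivalent to
\begin{equation}\label{mp1}
\frac{d}{d\tau}L(\hbar)-\frac1{2\pi\imath}\,\frac{d}{d\hbar}M(\hbar)=[L(\hbar),M(\hbar)]\,.
\end{equation}
This is Proposition \ref{prP6}. It is a special case of the following
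construction.

{\bf Root systems.} Let $\Delta\subset\mathbb R^n$ be a reduced crystallographic
root system with Weyl group $W$, reflections $s_\al$, coroots
$\al^\vee=2\al/|\al|^2$ and coroot lattice $Q^\vee$. The scalar product is
extended bilinearly to $\mC^n$. An element $t=(t_1,t_2)$ of
$\Gamma=Q^\vee\times Q^\vee$ acts on $\mC^n$ as the translation by
$t_1+\tau t_2$. Note that $(\al,t)\in\mZ^2$, and that $\ga\al^\vee\in\Gamma$ for
$\ga\in\mZ^2$.

The {\em couplings} are complex numbers $g_\al(\ga)$, $\al\in\Delta$,
$\ga\in\mZ^2$, invariant under $\Gamma\rtimes W$:
\begin{equation}\label{coup}
g_{w\al}(\ga)=g_\al(\ga)=g_\al(\ga+(\al,t))\,,\qquad w\in W,\quad t\in\Gamma.
\end{equation}
In particular $g_\al(\ga)$ depends only on $\ga$ mod $2$. Consider the equation
\begin{equation}\label{PC}
\frac{d^2x}{d\tau^2}=\nabla U(x)\,,\qquad
U(x)=\sum_{\al>0}\frac{|\al|^2}{2}\,\wp_\al((\al,x))\,,
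\end{equation}
where
\[
\wp_\al(y)=\frac14\sum_{a=0}^3g_\al(2\Omega_a)^2\,\wp\Big(\frac y2+\Omega_a\Big)\,.
\]
If $g_\al$ is constant, then $\wp_\al=g_\al^2\wp$, which is the usual
Calogero-Moser potential. The long roots of $C_n$ carry four constants, so that
$C_n$ gives the Inozemtsev (or $BC_n$) system \cite{Inoz} with five constants.
The case $n=1$ is (\ref{P6}).

By a {\em Heisenberg representation} of level $\theta$ we mean a map
$S:\Gamma\to{\rm GL}(V)$, $\dim V<\infty$, such that
\begin{equation}\label{Heis}
S_tS_{t'}=\bfe\Big(\frac\theta2\langle t,t'\rangle\Big)S_{t+t'}\,,\qquad
\langle t,t'\rangle=(t_2,t_1')-(t_1,t_2')\,,
\end{equation}
and, for some integer $\ell\geq1$, $S_t$ is scalar for all $t\in\ell\Gamma$.
Every root system has one of dimension $N^n$ for every $N$. The $R$-matrix of the
root $\al$ and its derivative are defined as
\begin{equation}\label{K}
K_\al=\Phi[A_\al]\,,\qquad A_\al(\ga)=g_\al(\ga)\,S_{\ga\al^\vee}\,,\qquad
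F_\al=\p_yK_\al\,.
\end{equation}
In type $A$ this includes $R_{ij}P_{ij}$, see Section \ref{s2}. Given a vector
$\la\in\mC^n$ of spectral parameters, we write $K_\al(x)$ and $F_\al(x)$ for the
values at $y=(\al,x)$, $z=(\al^\vee,\la)$.

The Lax matrices act on collections $(f_w)_{w\in W}$, $f_w\in V$. A function
$G(x,p)$ acts by $(Gf)_w=G(wx,wp)f_w$, and $\si\in W$ acts by
$(\si f)_w=f_{\si^{-1}w}$. Thus $s_\al G(x,p)=G(s_\al x,s_\al p)s_\al$. For
$\xi\in\mC^n$ and $p=dx/d\tau$ put
\begin{equation}\label{LM}
L_\xi=(\xi,p)+Z_\xi\,,\qquad Z_\xi=\sum_{\al>0}(\al,\xi)K_\al(x)s_\al\,,\qquad
M=\sum_{\al>0}\frac{|\al|^2}2F_\al(x)s_\al\,.
\end{equation}
Let $\p^\la_\xi$ be the derivative in $\la$ along $\xi$. The monodromy
preserving equations are
\begin{equation}\label{mp}
\frac{d}{d\tau}L_\xi-\frac1{2\pi\imath}\,\p^\la_\xi M=[L_\xi,M]\,,\qquad\xi\in\mC^n.
\end{equation}

{\bf The main result} has three parts.
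\begin{itemize}
\item {\em Existence (Propositions \ref{prLax}, \ref{prRed}).} For every root
system, all couplings and every Heisenberg representation, (\ref{PC}) is
equivalent to (\ref{mp}). For every $N$ this yields pairs with one spectral
parameter of the following sizes:
\[
\begin{array}{c|c|c|c|c|c|c}
A_{n-1}&B_n,\,C_n,\,D_n,\,BC_n&E_6&E_7&E_8&F_4&G_2\\ \hline
\rule{0pt}{14pt}nN^n&2nN^n&27N^6&56N^7&240N^8&24N^4&6N^2
\end{array}
\]
\item {\em Classification (Proposition \ref{prCl}).} Let $\Delta$ be irreducible
and all couplings nonzero. Replace the blocks $K_\al$ in (\ref{LM}) by arbitrary
matrix functions that have the quasi-periodicity of $\phi$ in $z$ and simple
poles in $z$ at points independent of $y$. If (\ref{PC}) implies (\ref{mp}),
then, up to a constant gauge transformation, the pair is a direct sum of the
pairs above.
\item {\em Monodromy (Proposition \ref{prMon}).} For irreducible $\Delta$ and
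$S$, generic couplings and generic $x$, the monodromy of the linear problem for
(\ref{LM}) is irreducible. It determines the solution up to the action of
$\Gamma\rtimes W$. In particular, for $\dim V>1$ these linear problems are not
sums of copies of the scalar ones.
\end{itemize}

{\bf Earlier work.} For $\dim V=1$ the operators (\ref{LM}) are the classical
version of the elliptic Dunkl operators of Buchstaber, Felder and Veselov
\cite{BFV}, and they form the universal Lax pair of Bordner, Corrigan and Sasaki
\cite{BCS}. Scalar isomonodromic pairs were obtained from the heat equation by
Takasaki \cite{Ta} and Zotov \cite{Z}.

The $R$-matrix valued pairs of type $A$ were introduced in \cite{LOZ14}. Chalykh
and Matushko \cite{ChM} derived them from Dunkl operators. Grekov and Zotov
\cite{GZ} treated the other classical root systems under constraints on $N$ or
on the couplings, and noted that they knew no elliptic $R$-matrix version of the
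universal pairs. The closest results are due to Matushko, Mostovskii and Zotov.
They constructed autonomous pairs of size $2nN^n$ for $BC_n$ with five
constants, first for $N=2$ \cite{MMZ1} and then for all $N$ \cite{MMZ2}. Thus
four boundary constants for every $N$ already occur in \cite{MMZ2}, where they
are carried by the Komori-Hikami $K$-matrix. Our existence statement adds the
exceptional root systems, and covers all levels and the isomonodromic setting by
a single argument. We know of no earlier form of the other two statements.

Three further results are related. Komori and Hikami \cite{KH} attached to root
systems elliptic $R$-operators acting on spaces of functions. Polishchuk
\cite{Pol} classified the nondegenerate elliptic solutions of the associative
Yang-Baxter equation in type $A$. Rains \cite[Section 19.6]{Rains} proved by
geometric methods that Painlev\'e VI has Fuchsian Lax pairs of every even rank
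on the sphere.

\section{Kronecker functions with matrix residues}\label{s2}

In \cite{Pol,LOZ15} the $R$-matrix is written as a Kronecker double series, that
is, as the sum of its polar parts. The map (\ref{Phi}) is a finite form of this
idea. The properties of $\phi$ give
$\vf_\om(y+\ga,z)=\chi_\om(\ga)\bfe(-\ga_2z)\vf_\om(y,z)$. The following
formulae are immediate for $A=\chi_\om$ and extend by linearity. Here
$\ga,\de\in\mZ^2$.
\begin{gather}
\mathop{\rm Res}_{y=\ga}\Phi[A](y,z)=\bfe(-\ga_2z)A(\ga)\,,\label{res}\\
\Phi[A](y+\de,z)=\bfe(-\de_2z)\,\Phi[A(\cdot+\de)](y,z)\,,\label{shy}\\
\Phi[\chi_\om A](y,z)=\bfe(\om_2y)\,\Phi[A](y,z+\om)\,,\label{shz}\\
\Phi[A](-y,-z)=-\Phi[A(-\,\cdot)](y,z)\,,\label{par}\\
2\pi\imath\,\p_\tau\Phi[A]=\p_y\p_z\Phi[A]\,.\label{heat}
\end{gather}
Since $T_\ga^{-1}T_\de T_\ga=\chi_{\de/N}(\ga)T_\de$, the exponential sum
corresponding to the $R$-matrix (\ref{BB}) is
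$N(T_\ga^{-1}\otimes1)P_{12}(T_\ga\otimes1)$. Therefore
\begin{equation}\label{RPhi}
R^z_{12}(y)P_{12}=N\,\Phi[\ga\mapsto T_{-\ga}\otimes T_\ga](y,z)\,.
\end{equation}

{\bf Heisenberg representations.} It follows from (\ref{Heis}) that $S_0=1$ and
$S_{-t}=S_t^{-1}$. As $S_{\ell t'}$ is scalar,
$\bfe(\theta\ell\langle t,t'\rangle)=1$. After doubling $\ell$ we may assume
that $S_{t+t'}=S_tS_{t'}$ for $t'\in\ell\Gamma$. Then $S|_{\ell\Gamma}$ is a
character. Extend it to a character $\psi$ of $\Gamma$. The function $S/\psi$ is
$\ell\Gamma$-periodic, and its values generate a finite group. Hence $S$ is a
direct sum of irreducible representations. Also, $A_\al$ in (\ref{K}) is an
exponential sum, and any two $\om$ occurring in it differ by a rational vector.

By (\ref{par}), $K_{-\al}(x)=-K_\al(x)$ and $F_{-\al}(x)=F_\al(x)$. So the
summands in (\ref{LM}) do not depend on the sign of $\al$.

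The {\em standard representation} is defined as follows. Rescaling $\Delta$ if
necessary, choose a $W$-invariant lattice $\Xi\supset Q^\vee$ of rank $n$ with
integer scalar products. On the $N^n$-dimensional space of functions on
$\Xi/N\Xi$ put
\begin{equation}\label{std}
(S_tf)(m)=\bfe\Big(-\frac{(t_1,m-t_2/2)}N\Big)f(m-t_2)\,,\qquad
(\rho(w)f)(m)=f(w^{-1}m)\,.
\end{equation}
Then (\ref{Heis}) holds with $\theta=1/N$, the map $S$ is $2N\Gamma$-periodic,
and $\rho(w)S_t\rho(w)^{-1}=S_{wt}$. For $\Xi=\mZ^n$ and $\al=e_i-e_j$, the
operator $S_{\ga\al^\vee}$ is $T_{-\ga}\otimes T_\ga$ in the factors $i,j$. By
(\ref{RPhi}), a constant coupling $g$ then gives
$K_\al(y,z)=\frac gNR^z_{ij}(y)P_{ij}$.

\begin{predl}
For any Heisenberg representation put $\hat S_t=\bfe(-(t_2,\la))S_t$. Then
\begin{equation}\label{qp}
\mathop{\rm Res}_{(\al,x)=\ga}K_\al(x)=g_\al(\ga)\hat S_{\ga\al^\vee}\,,\qquad
K_\al(x+t)=\hat S_t\,K_\al(x)\,\hat S_{s_\al t}^{-1}\,,\quad t\in\Gamma.
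\end{equation}
\end{predl}
\Proof The first formula is (\ref{res}). Let $\de=(\al,t)$, so that
$t-s_\al t=\de\al^\vee$. We have $\langle t+s_\al t,\ga\al^\vee\rangle=0$ because
$t+s_\al t$ is orthogonal to $\al$. We have $\langle t,s_\al t\rangle=0$ because
$s_\al$ is symmetric. Hence (\ref{Heis}) gives
\[
S_t\,S_{\ga\al^\vee}\,S_{s_\al t}^{-1}=S_{(\ga+\de)\al^\vee}\,.
\]
By (\ref{coup}), $A_\al(\ga+\de)=S_tA_\al(\ga)S_{s_\al t}^{-1}$. Now apply
(\ref{shy}).\QED

\section{Derivation of identities}\label{s3}

\begin{predl}[unitarity]\label{prU}
There is a matrix $C_\al(z)$, independent of $y$, such that
\begin{equation}\label{unit}
K_\al(y,z)K_\al(-y,z)=C_\al(z)-\wp_\al(y)\,.
\end{equation}
\end{predl}
\Proof Write $K(y)=K_\al(y,z)$. Fix $\ga\in\mZ^2$ and put
$\hat S=\hat S_{\ga\al^\vee}$. By (\ref{qp}),
\begin{equation}\label{qp1}
K(y+2\ga)=\hat SK(y)\hat S\,,\qquad
J(\ep):=K(\ga+\ep)\hat S^{-1}=\frac{g_\al(\ga)}\ep+J_0+O(\ep)\,.
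\end{equation}
The first equality gives $K(-\ga-\ep)=\hat S^{-1}J(-\ep)$. The residue of $J$ is
scalar, so
\[
K(\ga+\ep)K(-\ga-\ep)=J(\ep)J(-\ep)=-\frac{g_\al(\ga)^2}{\ep^2}+O(1)\,.
\]
Thus $K(y)K(-y)+\wp_\al(y)$ is entire. By (\ref{qp1}), the shift $y\to y+2\ga$
conjugates it by $\hat S$, which is scalar for $\ga\in\ell\mZ^2$. So this
function is doubly periodic, and therefore constant.\QED

The matrix $C_\al(z)$ need not be scalar. We will only use that it does not
depend on $y$.

\begin{predl}[Fay identity for a root system]\label{prF}
Let $B$ be the scalar product or any skew-symmetric bilinear form. For every
$w\in W$, $w\neq1$,
\begin{equation}\label{Fay}
\sum_{\al,\be>0:\ s_\al s_\be=w}B(\al,\be)\,K_\al(x)\,K_\be(s_\al x)=0\,.
\end{equation}
\end{predl}
For a Coxeter element of $A_2$, $C_2$ or $G_2$ the sum has three, four or six
terms. The first case is a form of the associative Yang-Baxter equation. We
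prove (\ref{Fay}) by comparing residues, as in the scalar case \cite{BFV,EM}.

\medskip
\Proof Denote the sum by $G(x)$. Its summands do not depend on the signs of
$\al$ and $\be$. The two factors of a summand have different polar hyperplanes,
so the poles of $G$ are at most simple.

Consider a hyperplane $(\eta,x)=\ga$, $\eta\in\Delta$. A summand is singular on
it only if $\al=\pm\eta$ or $s_\al\be=\pm\eta$. Since
$s_\al s_\be=s_{s_\al\be}s_\al$, both cases require $w=s_\eta s_\zeta$ for a root
$\zeta$. Then there are exactly two such summands:
$(\al,\be)=(\eta,\zeta)$ and $(\al,\be)=(\zeta,s_\zeta\eta)$. Put
$t=\ga\eta^\vee$. On the hyperplane $s_\eta x=x-t$, and the residue of $G$ is
\[
g_\eta(\ga)\Big(B(\eta,\zeta)\,\hat S_tK_\zeta(x-t)
+B(\zeta,s_\zeta\eta)\,K_\zeta(x)\hat S_{s_\zeta t}\Big)\,.
\]
The two matrix products coincide by (\ref{qp}). For both kinds of forms,
$B(\zeta,s_\zeta\eta)=-B(\eta,\zeta)$. So the residue vanishes. Thus $G$ is
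holomorphic outside a set of codimension two, and hence entire.

By (\ref{qp}), $G(x+t)=\hat S_tG(x)\hat S_{w^{-1}t}^{-1}$. Choose $v\in Q^\vee$
with $v'=v-w^{-1}v\neq0$, and put $h(y)=G(x+yv)$. Then
\[
h(y+\ell)=c_1h(y)\,,\qquad h(y+\ell\tau)=c_2\,\bfe(-\ell(v',\la))\,h(y)\,,
\]
where $c_1,c_2$ are nonzero scalars independent of $\la$. By the first relation,
$h$ has a Fourier series in the functions $\bfe(\kappa y)$ with
$\bfe(\ell\kappa)=c_1$. By the second, all its coefficients vanish if $\la$ lies
outside a countable union of hyperplanes. So $G=0$ for such $\la$, and by
continuity for all $\la$.\QED

\begin{predl}\label{prZ}
The operators (\ref{LM}) satisfy
\begin{equation}\label{ZM}
[Z_\xi,Z_{\xi'}]=0\,,\qquad [Z_\xi,M]=(\xi,\nabla U(x))\,.
\end{equation}
\end{predl}
\Proof The first equality is (\ref{Fay}) with
$B(\al,\be)=(\al,\xi)(\be,\xi')-(\al,\xi')(\be,\xi)$.

For the second we use Dunkl operators, following \cite{Ch,ChM}. Work in the
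crossed product of $W$ with matrix differential operators in $x$. Put
$D_\xi=\p_\xi+\ep Z_\xi$, where $\ep$ is a parameter. The expression
\[
[\p_\xi,Z_{\xi'}]=\sum_{\al>0}(\al,\xi)(\al,\xi')\big(F_\al+K_\al\p_{\al^\vee}\big)s_\al
\]
is symmetric in $\xi,\xi'$. Hence the $D_\xi$ commute. We also have
$\p_\al K_\al s_\al+K_\al s_\al\p_\al=|\al|^2F_\al s_\al$ as operators. Let $e_i$
be an orthonormal basis. Using (\ref{unit}), and (\ref{Fay}) for the scalar
product, we get
\[
\sum_iD_{e_i}^2=\sum_i\p_{e_i}^2+2\ep M+\ep^2\big(C-2U(x)\big)\,,
\]
where the matrix $C$ is independent of $x$. This operator commutes with $D_\xi$.
The coefficient of $\ep^2$ in the commutator is
$2[Z_\xi,M]-2(\xi,\nabla U)$.\QED

\section{Lax pairs for root systems and Painlev\'e VI}\label{s4}

\begin{predl}\label{prLax}
For every root system, all couplings (\ref{coup}) and every Heisenberg
representation, equation (\ref{PC}) is equivalent to the monodromy preserving
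equations (\ref{mp}) with the Lax matrices (\ref{LM}).
\end{predl}
\Proof Since $(\xi,p)-(\xi,s_\al p)=(\al^\vee,\xi)(\al,p)$, we have
\begin{equation}\label{pM}
[(\xi,p),M]=\sum_{\al>0}(\al,\xi)(\al,p)F_\al(x)s_\al\,.
\end{equation}
This is the part of $dZ_\xi/d\tau$ that comes from the motion of $x$. By
(\ref{heat}), the explicit dependence on $\tau$ contributes
$\frac1{2\pi\imath}\p^\la_\xi M$. Together with (\ref{ZM}) this gives
\begin{equation}\label{defect}
\frac{d}{d\tau}L_\xi-\frac1{2\pi\imath}\,\p^\la_\xi M-[L_\xi,M]
=\big(\xi,\ddot x-\nabla U(x)\big)\,.
\end{equation}
The right-hand side is block diagonal, with blocks
$(\xi,w(\ddot x-\nabla U(x)))$. It vanishes for all $\xi$ if and only if
(\ref{PC}) holds.\QED

If $\tau$ is fixed, the same computation represents the autonomous system in the
form $\dot L_\xi=[L_\xi,M]$.

\begin{predl}\label{prRed}
Let $S$ be the standard representation (\ref{std}), and let the orbit $W\xi$
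span $\mC^n$. The matrices $L_\xi$ and $M$ at $\la=\hbar\xi$ preserve a constant
subspace of dimension $|W\xi|N^n$. For their restrictions $L(\hbar)$,
$M(\hbar)$, equation (\ref{mp1}) is equivalent to (\ref{PC}).
\end{predl}
\Proof All $\om$ occurring in $A_\al$ are now rational. So only $\om=0$
contributes to the pole of $K_\al$ at $z=0$, and the residue there is
independent of $y$. Hence $F_\al$ is regular at $z=0$. Roots orthogonal to $\xi$
do not occur in $L_\xi$. We may therefore put $\la=\hbar\xi$ in (\ref{defect}).

For $\si\in W$, conjugation by $\rho(\si)\si$ takes $K_\al(x)s_\al$ at $\la$ to
$K_{\si\al}(x)s_{\si\al}$ at $\si\la$. So, if $\si\xi=\xi$, this operator
commutes with $L_\xi$ and $M$ at $\la=\hbar\xi$. Take the subspace fixed by all
such operators. It is given by the conditions $f_{\si w}=\rho(\si)f_w$, so it
has one copy of $V$ for each vector $w^{-1}\xi$ of the orbit. On this copy
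(\ref{defect}) acts by the scalar $(w^{-1}\xi,\ddot x-\nabla U(x))$.\QED

The table in the Introduction corresponds to $\xi=e_1$ in the classical cases, a
minuscule weight for $E_6$ and $E_7$, and a root for $E_8$, $F_4$ and $G_2$.

\begin{predl}\label{prP6}
For every $N\geq1$ and all $\nu_0,\dots,\nu_3\in\mC$, the Painlev\'e VI equation
(\ref{P6}) is equivalent to (\ref{mp1}) with the Lax pair
(\ref{Rnew})--(\ref{LMP6}).
\end{predl}
\Proof Take $\Delta=\{\pm2\}\subset\mathbb R$, $x=u$, $\la=\hbar$ and $\xi=1$.
Then $\al^\vee=1$ and $\Gamma=\mZ^2$. The map $S_\ga=T_{-\ga}\otimes T_\ga$ is a
Heisenberg representation of level $2/N$. Put
\[
g(\ga)=\frac{\sqrt{-2}}2\sum_{a=0}^3\hat\nu_a\,\chi_{\Omega_a}(\ga)\,.
\]
We have $\chi_{\Omega_a}(2\Omega_b)=\varepsilon_{ab}$ and
$\sum_a\varepsilon_{ab}\varepsilon_{ac}=4\de_{bc}$. Hence
$g(2\Omega_b)=\sqrt{-2}\,\nu_b$, and (\ref{PC}) becomes (\ref{P6}). By
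(\ref{shz}) and (\ref{RPhi}), $2K_\al(2u,\hbar)P_{12}=\mR^\hbar_{12}(u)$. So
conjugation by ${\rm diag}(1,P_{12})$ turns (\ref{LM}) into (\ref{LMP6}), and
Proposition \ref{prLax} applies.\QED

\begin{rem}\rm
For odd $N$ the pair of \cite{LOZ15} also has the form (\ref{LM}), after one
puts $\hbar=2\la$, multiplies $L$ by $2$ and conjugates by
${\rm diag}(1,P_{12})$. Its residues in $u$ show that
$S_\ga=T_{-k\ga}\otimes T_{k\ga}$, where $2k\equiv1$ mod $N$. The parity
condition thus comes from division by $2$ in $\mZ_N$.
\end{rem}

\section{Classification of the Lax pairs}\label{s5}

We now keep only the form of (\ref{LM}). Let $V$ be any finite-dimensional
space. For $\al>0$ and $w\in W$, let $K_{\al,w}(y,z)$ be an
${\rm End}\,V$-valued meromorphic function of $(y,z)\in\mC^2$ and of $\tau$ in a
disc. Assume that
\begin{itemize}
\item[(a)] $K_{\al,w}(y,z+\de)=\bfe(-\de_2y)K_{\al,w}(y,z)$ for $\de\in\mZ^2$;
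\item[(b)] for generic $y$ the poles in $z$ are simple and lie, modulo
$\mZ+\tau\mZ$, at finitely many points $-\om_j(\tau)$, holomorphic in $\tau$ and
independent of $y$.
\end{itemize}
Let $Z_\xi$ and $M$ have nonzero blocks only in the positions $(w,s_\al w)$. Let
these blocks be $(\al,\xi)K_{\al,w}$ and $\frac12|\al|^2\p_yK_{\al,w}$,
evaluated at $y=(\al,wx)$, $z=(\al^\vee,\la)$. Put $L_\xi=(\xi,p)+Z_\xi$. We
call such a pair {\em Fuchsian}. No Yang-Baxter equation, tensor structure or
relation between different blocks is assumed.

\begin{predl}\label{prCl}
Let $\Delta$ be irreducible and let all $g_\al(\ga)$ be nonzero. A Fuchsian pair
satisfies (\ref{mp}) on all solutions of (\ref{PC}) if and only if a constant
block diagonal matrix conjugates it to a direct sum of pairs (\ref{LM}) attached
to irreducible Heisenberg representations.
\end{predl}
\Proof Sufficiency is Proposition \ref{prLax}. We prove necessity in five steps.

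\medskip\noindent{\em Step 1. The blocks have the form $\Phi[A]$.}
Formula (\ref{pM}) holds blockwise for any Fuchsian pair. Since the initial data
are arbitrary, (\ref{mp}) gives the identity
\[
\p_\tau Z_\xi-\frac1{2\pi\imath}\,\p_\xi^\la M=[Z_\xi,M]-(\xi,\nabla U)\,.
\]
The left-hand side has nonzero blocks $(w,w')$ only for $\det w'=-\det w$, and
the right-hand side only for $\det w'=\det w$. So both sides vanish. In
particular, each $K=K_{\al,w}$ satisfies the heat equation.

Shrink the disc so that the $\om_j$ are distinct modulo the lattice. By (a) and
(b),
\[
K=\sum_jc_j(y,\tau)\,\phi(y,z+\om_j)\,,
\]
where the $c_j$ are the residues. Indeed, for generic $y$ the difference is a
holomorphic section of a nontrivial line bundle of degree zero. The double and
simple poles of the heat equation at $z=-\om_j$ give
\[
\p_yc_j=2\pi\imath\,\frac{d\om_j}{d\tau}\,c_j\,,\qquad\p_\tau c_j=0\,.
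\]
If $c_j\neq0$, then $b_j=d\om_j/d\tau$ is constant, and $c_j$ is a constant
matrix times $\bfe(b_jy)$. Thus $K_{\al,w}=\Phi[A_{\al,w}]$ for an exponential
sum $A_{\al,w}$. Put $A_{-\al,w}(\ga)=A_{\al,w}(-\ga)$. By (\ref{par}), the
blocks of $Z_\xi$ and $M$ then do not depend on the sign of $\al$.

\medskip\noindent{\em Step 2. Relations between the residues.}
We claim that for all $\eta,\zeta\in\Delta$, $w\in W$ and $\ga,\de\in\mZ^2$,
\begin{gather}
A_{\eta,w}(\ga)\,A_{\eta,s_\eta w}(-\ga)=g_\eta(\ga)^2\,,\label{r1}\\
A_{\eta,w}(\ga)\,A_{\zeta,s_\eta w}\big(\de-(\zeta,\eta^\vee)\ga\big)
=A_{\zeta,w}(\de)\,A_{s_\zeta\eta,s_\zeta w}(\ga)\,.\label{r2}
\end{gather}
We use row $w$ of the identity $[Z_\xi,M]=(\xi,\nabla U)$ and rename $wx$ as
$x$. The diagonal block reads
\[
\sum_{\al>0}(\al,\xi)|\al|^2\,\p_y\Big(K_{\al,w}(y,z)K_{\al,s_\al w}(-y,z)
+\wp_\al(y)\Big)\Big|_{y=(\al,x),\ z=(\al^\vee,\la)}=0\,.
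\]
Different summands have different polar hyperplanes. So each expression in
brackets has no poles in $y$. Write $A=A_{\eta,w}=\sum C_\om\chi_\om$ and
$\tilde A=A_{\eta,s_\eta w}=\sum\tilde C_\om\chi_\om$. With
$E^\om(z)=E_1(z+\om)+2\pi\imath\om_2$ we have
\[
\vf_\om(\pm(\ga+\ep),z)=\chi_\om(\pm\ga)\,\bfe(\mp\ga_2z)
\big(\pm\ep^{-1}+E^\om(z)+O(\ep)\big)\,.
\]
The absence of a double pole at $y=\ga$ gives (\ref{r1}). The absence of a
simple pole gives
\[
\sum_\om E^\om(z)\Big(\chi_\om(-\ga)A(\ga)\tilde C_\om
-\chi_\om(\ga)C_\om\tilde A(-\ga)\Big)=0\,.
\]
For generic $\tau$ the functions $E^\om$ have distinct poles, so each bracket
vanishes. Multiply it by $\chi_\om(\de-\ga)$ and sum over $\om$. The result is
$A(\ga)\tilde A(\de-2\ga)=A(\de)\tilde A(-\ga)$, which proves (\ref{r2}) for
$\zeta=\pm\eta$.

For $\zeta\neq\pm\eta$, consider the block $(w,s_\zeta s_\eta w)$ and its double
pole along $(\eta,x)=\ga$. As in Proposition \ref{prF}, only the pairs of roots
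$(\eta,\zeta)$ and $(\zeta,s_\zeta\eta)$ contribute. The first comes from
$MZ_\xi$ and the second from $Z_\xi M$, both with the factor
$\frac12|\eta|^2(\zeta,\xi)$. With $y=(\zeta,x)$ and $z=(\zeta^\vee,\la)$ we get
\begin{multline*}
\bfe(-\ga_2(\eta^\vee,\la))\,A_{\eta,w}(\ga)\,
K_{\zeta,s_\eta w}\big(y-(\zeta,\eta^\vee)\ga,z\big)\\
=\bfe(-\ga_2(s_\zeta\eta^\vee,\la))\,K_{\zeta,w}(y,z)\,A_{s_\zeta\eta,s_\zeta w}(\ga)\,.
\end{multline*}
Take the residue at $y=\de$ using (\ref{res}). The exponential factors agree
because $s_\zeta\eta^\vee=\eta^\vee-(\zeta,\eta^\vee)\zeta^\vee$. This proves
(\ref{r2}).

\medskip\noindent{\em Step 3. A central extension of $\Gamma\rtimes W$.}
Let $H$ be the hyperplane $(\be,x)=\ga$, and let
$s_H:x\mapsto s_\be x+\ga\be^\vee$ be the reflection in it. Define a block
matrix $r_H=r_{\be,\ga}$ whose only nonzero blocks are
\[
(r_H)_{w,\,ws_\be}=A_{w\be,w}(\ga)/g_\be(\ga)\,.
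\]
In view of (\ref{coup}), relations (\ref{r1}) and (\ref{r2}) say that $r_H^2=1$
and $r_Hr_{s_HH'}=r_{H'}r_H$.

Let $\mathcal G$ be the group generated by the pairs $\hat r_H=(r_H,s_H)$. If
$\hat\si\in\mathcal G$ projects to $\si\in\Gamma\rtimes W$, then
\begin{equation}\label{conj}
\hat\si\,\hat r_H\,\hat\si^{-1}=\hat r_{\si H}\,.
\end{equation}
Hence the kernel of the projection is central. (Such extensions are known in the
theory of elliptic root systems \cite{Saito}. We derive what we need directly.)
If $\si$ has linear part $w'$, the matrix of $\hat\si$ has nonzero blocks only
in the positions $(w,ww')$.

Fix $\ga=(1,0)$, $(0,1)$ or $(1,1)$. The reflections in the hyperplanes
$(\be,x)\in\mZ\ga$ generate an affine Weyl group $\ga Q^\vee\rtimes W$. It is a
Coxeter group, and each of these reflections is conjugate to a simple one
\cite[Chapter 4]{Hum}. A braid relation can be written as
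$\si s\si^{-1}=s'$, where $s,s'$ are simple reflections and $\si$ is a word in
simple reflections. By (\ref{conj}) the $\hat r_H$ satisfy these relations, so
$s_H\mapsto\hat r_H$ extends to a homomorphism
$\ga Q^\vee\rtimes W\to\mathcal G$.

The three homomorphisms agree on $W$. Let $r(w)$ be the matrix of the image of
$w$. Conjugate the Lax pair by the block diagonal matrix with blocks
$r(w)_{1,w}$. After this, all nonzero blocks of all $r(w)$ are identity
matrices. Now (\ref{conj}) for $\si\in W$ says that $A_{\al,w}$ is independent
of $w$. Write $A_{\al,w}(\ga)=g_\al(\ga)S^\al(\ga)$. Then $S^\al(0)=1$, and
$S^\al(\ga)$ is the $(1,1)$ block of the block diagonal matrix
$r_{\al,\ga}r_{\al,0}$.

\medskip\noindent{\em Step 4. The Heisenberg relations.}
For $v\in Q^\vee$, lift the translations $(v,0)$, $(0,v)$, $(v,v)$ by the three
homomorphisms. Let $X_v$, $Y_v$, $D_v$ be the $(1,1)$ blocks of these lifts.
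Each of $X,Y,D$ is a representation of $Q^\vee$. Their values at $\al^\vee$ are
$S^\al(1,0)$, $S^\al(0,1)$ and $S^\al(1,1)$. The matrices
\[
c(v)=D_vY_v^{-1}X_v^{-1}\,,\qquad b(v,v')=Y_vX_{v'}Y_v^{-1}X_{v'}^{-1}
\]
come from central elements of $\mathcal G$. So they commute with all
$S^\al(\ga)$, the function $b$ is multiplicative in each argument, and
$c(wv)=c(v)$ for $w\in W$. The equality $D_{v+v'}=D_vD_{v'}$ gives
\[
c(v+v')=c(v)\,c(v')\,b(v,v')\,.
\]
Hence $b$ is symmetric. Put $c_\al=c(\al^\vee)=c(-\al^\vee)$. Taking
$v=-v'=\al^\vee$ we find $b(\al^\vee,\al^\vee)=c_\al^2$.

Applying (\ref{conj}) to the lifted translations gives
\begin{equation}\label{XY}
\begin{aligned}
X_v\,S^\al(\ga)\,X_{s_\al v}^{-1}&=S^\al(\ga_1+(\al,v),\ga_2)\,,\\
Y_v\,S^\al(\ga)\,Y_{s_\al v}^{-1}&=S^\al(\ga_1,\ga_2+(\al,v))\,.
\end{aligned}
\end{equation}
It follows that
\begin{equation}\label{Sal}
S^\al(\ga)=c_\al^{\ga_1\ga_2}X_{\al^\vee}^{\ga_1}Y_{\al^\vee}^{\ga_2}\,.
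\end{equation}
Indeed, the two sides agree for $\ga\in\{0,1\}^2$, and both satisfy (\ref{XY})
with $v=\al^\vee$. The second line of (\ref{XY}) with $\ga=(1,0)$ and arbitrary
$v$ now yields
\begin{equation}\label{bc}
b(v,\al^\vee)=c_\al^{(\al,v)}\,.
\end{equation}
By the symmetry of $b$, $c_\al^{(\al,\be^\vee)}=c_\be^{(\be,\al^\vee)}$. All
coroots $\be^\vee$ of minimal length are conjugate, so they share one matrix
$c=c_\be$. Since $\Delta$ is irreducible, for every longer coroot $\al^\vee$ one
of them has $(\al,\be^\vee)=1$. Therefore
\begin{equation}\label{cc}
c_\al=c^{\,|\al^\vee|^2/|\be^\vee|^2}\qquad\hbox{for all }\al\in\Delta.
\end{equation}

\medskip\noindent{\em Step 5. Decomposition.}
If the powers of a matrix $X$ have the form $X^m=\sum_jC_j\mu_j^m$ with distinct
$\mu_j$, then $\prod_j(X-\mu_j)=0$ and $X$ is diagonalizable. Each
$S^\al=A_{\al,w}/g_\al$ is an exponential sum. By (\ref{Sal}) with $\ga=(m,0)$,
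$(0,m)$ and $(m,1)$, the matrices $X_{\al^\vee}$, $Y_{\al^\vee}$ and $c$ are
diagonalizable.

Restrict to an eigenspace of $c$, and write the eigenvalue as
$\bfe(\theta|\be^\vee|^2/2)$. By (\ref{cc}) and (\ref{bc}),
$c_\al=\bfe(\theta|\al^\vee|^2/2)$ and $b(v,v')=\bfe(\theta(v,v'))$. So
\[
S_t=\bfe\big(\theta(t_1,t_2)/2\big)\,X_{t_1}Y_{t_2}
\]
satisfies (\ref{Heis}), and $S_{\ga\al^\vee}=S^\al(\ga)$. Let $\ell$ be the
dimension of the eigenspace. A commutator has determinant $1$, so
$b(v,v')^\ell=1$. Hence the diagonalizable matrices $X_{\ell v}$, $Y_{\ell v}$
commute with all $S_t$. Their joint eigenspaces are Heisenberg representations,
which split into irreducible ones by Section \ref{s2}.\QED

For Painlev\'e VI the list is explicit. By (\ref{Sal}),
$S_\ga=c^{\ga_1\ga_2}X^{\ga_1}Y^{\ga_2}$ with $YX=c^2XY$. In an irreducible
representation $c^2=\bfe(k/d)$ with $\gcd(k,d)=1$, and in a suitable basis $X$
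and $Y$ are multiples of the $d\times d$ matrices $Q^k$ and $\Lambda$. By
(\ref{shz}), the two multipliers amount to a shift of the spectral parameter and
a diagonal gauge transformation. So, for $\nu_0\nu_1\nu_2\nu_3\neq0$, each
elementary pair is obtained from a root of unity $c$ and has size $2d\times2d$,
where $d$ is the order of $c^2$.

\begin{rem}\rm
Neither the simplicity of the poles nor the condition on the couplings can be
omitted. In rank one, replacing $K$ by
$\left(\begin{smallmatrix}K&\p_zK\\0&K\end{smallmatrix}\right)$ gives a Lax pair
with double poles. If all couplings vanish, any $\Phi[A]$ with values in the
strictly upper triangular $2\times2$ matrices gives a Lax pair.
\end{rem}

\section{Monodromy of the linear problem}\label{s6}

In this section $\Delta$ is irreducible and spans $\mathbb R^n$. The linear
problem for (\ref{LM}) is
\begin{equation}\label{lin}
\p^\la_\xi\Psi=-2\pi\imath\,L_\xi\Psi\,,\qquad\xi\in\mC^n.
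\end{equation}
It is compatible by (\ref{ZM}), since $[(\xi,p),Z_{\xi'}]$ and
$\p^\la_\xi Z_{\xi'}$ are symmetric in $\xi,\xi'$.

Let $\Pi$ be the lattice dual to $Q^\vee$. The matrices (\ref{LM}) are
$\Pi$-periodic in $\la$. For $\mu\in\Pi$, formula (\ref{shz}) gives
\begin{equation}\label{trans}
\begin{aligned}
L_\xi(\la+\tau\mu)&=\bfe(-(\mu,x))\,L_\xi(\la)\,\bfe((\mu,x))\,,\\
M(\la+\tau\mu)&=\bfe(-(\mu,x))\,\big(M(\la)-2\pi\imath Z_\mu(\la)\big)\,\bfe((\mu,x))\,.
\end{aligned}
\end{equation}
So (\ref{lin}) is a flat meromorphic connection on a bundle over
$\mC^n/(\Pi+\tau\Pi)$. By its monodromy we mean the representation of the
fundamental group of the complement of the poles. On a solution of (\ref{PC}),
the system (\ref{lin}) is compatible with $d\Psi/d\tau=-M\Psi$. By
(\ref{trans}), the map $\Psi(\la)\mapsto\bfe((\mu,x))\Psi(\la+\tau\mu)$
preserves the joint solutions. Hence the monodromy does not depend on $\tau$.

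Write $A_\al=\sum_\om C_{\al,\om}\chi_\om$. These $\om$ differ by rational
vectors, so they give distinct points of $\Sigma_\tau$. The residue of the
connection along $(\al^\vee,\la)+\om=0$ is
\[
\pi\imath|\al|^2\,C_{\al,\om}\,\bfe(\om_2(\al,x))\,s_\al\,.
\]
Its square is $(\pi\imath|\al|^2C_{\al,\om})^2$. So its eigenvalues lie in the
additive group $\mathcal E$ generated by the eigenvalues of all the matrices
$\pi\imath|\al|^2C_{\al,\om}$. This group does not depend on $x$ or $p$.

We call the couplings {\em non-resonant} if $\mathcal E\cap\mZ=\{0\}$. For any
couplings $g$, the multiple $\ep g$ is non-resonant for all but countably many
$\ep\in\mC$. We call $x$ {\em generic} if $wx-x\notin\mathbb Q\otimes\Gamma$ for
all $w\neq1$.

\begin{predl}\label{prMon}
Let $S$ be irreducible, let the couplings be nonzero and non-resonant, and let
$x$ be generic. Then the monodromy of (\ref{lin}) is irreducible for every $p$.
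If the data $(x',p')$ give equivalent monodromy at the same $\tau$, then
\begin{equation}\label{sym}
x'=wx+t_1+\tau t_2\,,\qquad p'=wp+t_2
\end{equation}
for some $w\in W$ and $t\in\Gamma$.
\end{predl}
The transformations (\ref{sym}) are symmetries of (\ref{PC}). For Painlev\'e VI
they leave $\wp(u)$ unchanged.

\medskip
\Proof {\em Irreducibility.} For $w\neq w'$, the vectors $\mu\in\Pi$ with
$(\mu,wx-w'x)\in\mZ+\tau\mZ$ form a subgroup of infinite index, because $x$ is
generic. So we can choose $\mu\in\Pi$ for which the points
$(\mu,wx)\in\Sigma_\tau$ are pairwise distinct. In particular, $(\al,\mu)\neq0$
for all roots $\al$.

Restrict (\ref{lin}) to a line $\la=\la_0+z\mu$ that meets the polar hyperplanes
one at a time. We get a connection with simple poles on the bundle
\[
E=\bigoplus_{w\in W}\mathcal L_w\otimes V
\]
over $\Sigma_\tau$. By (\ref{trans}), the $\mathcal L_w$ are pairwise
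non-isomorphic line bundles of degree zero.

A subspace invariant under the monodromy defines a flat subbundle away from the
poles. Since the singularities are regular, it extends to a subbundle
$E'\subset E$ preserved by the residues. The degree of $E'$ is minus the sum of
the traces of the residues on $E'$. It lies in $\mathcal E\cap\mZ$, and so it is
zero. Semistable bundles of degree zero form an abelian category in which line
bundles are simple objects. Hence $E'=\bigoplus_w\mathcal L_w\otimes V_w$ for
some subspaces $V_w\subset V$.

Invariance under the residues gives $C_{\al,\om}V_{s_\al w}\subset V_w$.
Therefore $S_{\ga\al^\vee}V_{s_\al w}\subset V_w$ for all $\al$ and $\ga$. The
case $\ga=0$ shows that all $V_w$ coincide. This common subspace is invariant
under $S$, so $E'=0$ or $E'=E$.

\medskip\noindent{\em Recovery of $(x,p)$.} An equivalence of the two
monodromies is an invertible matrix $G(\la)$, single-valued and holomorphic away
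from the poles. It is $\Pi$-periodic and satisfies
\begin{equation}\label{G}
\frac1{2\pi\imath}\,\p_\xi^\la G=GL_\xi-L'_\xi G\,,\qquad
G(\la+\tau\mu)=\bfe(-(\mu,x'))\,G(\la)\,\bfe((\mu,x))\,.
\end{equation}
The singularities are regular, so $G$ is meromorphic at a generic point of each
polar hyperplane. If it had a pole of order $k>0$ there, the leading term of
(\ref{G}) would make $k$ a difference of eigenvalues of the two residues. This
contradicts non-resonance. So $G$ is entire.

Expand the block $G_{w',w}$ in the functions $\bfe((v,\la))$, $v\in Q^\vee$. By
the second relation in (\ref{G}), this block vanishes unless
$wx-w'x'=t\in\Gamma$. In that case it is a constant matrix times
$\bfe((t_2,\la))$. The stabilizer of $x$ in $\Gamma\rtimes W$ is trivial, so
each row and each column of $G$ contains at most one nonzero block. For a
nonzero block, the first relation in (\ref{G}) therefore reduces to
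$(t_2,\xi)=(\xi,wp-w'p')$. Thus $w'x'=wx-t$ and $w'p'=wp-t_2$, which is a
transformation of the form (\ref{sym}).\QED

\end{document}
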